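# Stability of the exact shock solutions of a car-following model with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tutiya and Kanai found exact shock solutions of two delayed car-following models, the Newell model and the tanh model. We determine exactly which of these shocks are nonlinearly stable, for every delay and every amplitude. A shock of the tanh model is orbitally stable in $\ell^2$ if and only if the uniform flow entering it lies strictly below the linear stability threshold. It then attracts nearby solutions uniformly, up to translation, even if it crosses the whole band of unstable headways. The exact shocks of the Newell model are all unstable. The stability proof uses a Miura transformation with delay, which also yields unsteady exact solutions with arbitrarily many parameters.

## 1 Introduction

A traffic jam on a single lane is bounded by sharp fronts that move against the stream. One of the simplest microscopic descriptions of such fronts is the car-following model $\dot x_n(t+\tau)=F(h_n(t))$. Here $h_n=x_{n-1}-x_n$ is the headway of the $n$th car, $\tau>0$ is the reaction time, and the optimal velocity (OV) function $F$ is smooth with $F'>0$. On an open road the headways obey
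$$\dot h_n(t+\tau)=F(h_{n-1}(t))-F(h_n(t)),\qquad n\in\mathbb Z. \tag{1}$$
The uniform flow $h_n=h_*$ loses linear stability at $2\tau F'(h_*)=1$ [1].

By a *shock* we mean a solution $h_n(t)=H(t-nT)$, where $T>0$ and $H$ is strictly monotone with finite limits $h_\pm=H(\pm\infty)$. Its velocity is $1/T$. The *upstream* state $h_-$ is the headway of the cars that have not yet met the front.

We perturb a shock by prescribing $z_n(t)=h_n(t)-H(t-nT)$ on $[-\tau,0]$ as an element of $X=C([-\tau,0];\ell^2)$, of norm $\epsilon$. Integration in steps of length $\tau$ gives a unique global solution, with $z\in C^1([0,\infty);\ell^2)$. Its distance from the translates of the shock is
$$d_p(t)=\inf_{\theta\in\mathbb R}\big\|\big(h_n(t)-H(t-nT-\theta)\big)_n\big\|_{\ell^p}.$$
The shock is called *stable* if $\sup_{t\ge0}d_2(t)\to0$ as $\epsilon\to0$, and *unstable* otherwise.

Exact solutions of (1) are known for Newell's exponential OV function [2] and for the tanh function. The elliptic solutions of [3, 4, 5] have $T=2\tau$. Tutiya and Kanai [6] used Hirota's method to obtain shocks without this restriction, and Matsuya and Kanai [7] gave their admissible parameter range and discrete analogues in the tanh case. Neither paper proves that the shocks persist under perturbation.

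Related rigorous results concern other equations. Fronts are known to be stable in a first-order model without delay [8], and to exist in the second-order OV model with a steep OV function [9]. For semidiscrete conservation laws, nonlinear stability of Lax shocks has been derived from an assumption of spectral stability [10, 11]. Equation (1) has no comparison principle in general, and the core of a strong shock may consist of linearly unstable headways. To our knowledge, the stability of such a shock has not been proved before.

In this paper we settle the question for all the shocks of [6], including the borderline cases, with no spectral assumption. The main tool is a transformation that sends the tanh shock to a constant and removes its unstable core. It is an analogue of Miura's transformation [12]. The idea of using such a map near a kink in a stability proof is due to Merle and Vega [13], and was developed further by Buckmaster and Koch [14], for the KdV and modified KdV equations.

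Section 2 treats the Newell model, through an instability criterion valid for any OV function. Section 3 treats the tanh model and ends with the main result, Theorem 2. Section 4 is a summary. Throughout, superscripts denote shifts, $w^\pm(t)=w(t\pm\tau)$, and subscripts $\pm$ refer to the end states.

## 2 The Newell model

In suitable units, Newell's OV function is $F(h)=-\alpha_0e^{-h}$ up to an additive constant. The shocks of [6] are
$$H(s)=\log\left(\frac{\alpha_0\sinh b\tau}{b}\,\frac{\cosh bs}{\cosh b(s-\tau)}\right),\qquad T=\tau,\quad b>0. \tag{2}$$
Their upstream state satisfies
$$\tau F'(h_-)=\frac{2b\tau}{1-e^{-2b\tau}}>1. \tag{3}$$

We shall need the argument of this section again for the tanh model. We therefore take a general $F$ and a state $h_*$ such that
$$2\tau F'(h_*)>1,\qquad\text{or}\qquad 2\tau F'(h_*)=1\ \text{ and }\ F''(h_*)\neq0. \tag{4}$$

### 2.1 Instability of a uniform flow

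Normalize $h_*=0$ and $F(0)=0$. We show that there is an $\epsilon_1>0$ such that some solutions with arbitrarily small data in $X$ reach $\|h(t)\|_{\ell^2}\ge\epsilon_1$.

First suppose that $\alpha=F'(0)>1/(2\tau)$. The linearized equation has the solution $e^{\lambda t+in\kappa}$ if $\lambda e^{\lambda\tau}=\alpha(e^{-i\kappa}-1)$. For small $\kappa\ne0$ there is a root
$$\lambda=-i\alpha\kappa+\alpha(\alpha\tau-\tfrac12)\kappa^2+O(\kappa^3)$$
with positive real part. Truncating this mode to $|n|\le N$ shows that $e^{\lambda\tau}$ is an approximate eigenvalue of the linearized time-$\tau$ map $M$ on $X$. The nonlinear time-$\tau$ map has the form $Mz+O(\|z\|^2)$. By [15, Theorem 5.1.5], the origin is unstable for any continuous map of this form on a Banach space when $M$ has spectral radius greater than one.

Now suppose that $2\tau F'(0)=1$ and $F''(0)\ne0$. Put $W(h)=\int_0^hF$ and
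$$\mathcal L(t)=\sum_n\left[\frac{h_n(t)^2}{2}-\int_{t-\tau}^{t+\tau}W(h_n)\,dr-\int_{t-\tau}^{t}F(h_n(r))\big(h_n(t)-h_n(r)\big)dr\right].$$
With $I_n=\int_{t-\tau}^tF(h_n)\,dr$, differentiation gives
$$\dot{\mathcal L}=\sum_n\big[\dot h_n(h_n-I_n)-W(h_n^+)+W(h_n^-)+F(h_n^-)(h_n-h_n^-)\big].$$
By (1), $I_n-I_{n+1}=h_{n+1}^+-h_{n+1}$. Summation by parts therefore turns the first term into $\sum F(h_n^-)(h_{n+1}^+-h_n)$, and
$$\dot{\mathcal L}=-\sum_n\big[W(h_{n+1}^+)-W(h_n^-)-F(h_n^-)(h_{n+1}^+-h_n^-)\big]\le0, \tag{5}$$
since $W$ is convex.

Take the time-independent initial data $\phi_n=N^{-1}\chi(n/N)$, where $\chi\in C_c^\infty$ and $F''(0)\int\chi^3>0$. Their norm is $O(N^{-1/2})$. On $[0,\tau]$ we have $h_n=\phi_n+tg_n$ with $g_n=F(\phi_{n-1})-F(\phi_n)$. Since $\sum F(\phi_n)g_n=-\frac12\sum g_n^2=O(N^{-3})$, we find
$$\mathcal L(0)=\sum_n\big[\tfrac12\phi_n^2-2\tau W(\phi_n)\big]+O(N^{-3})=-\frac{\tau F''(0)}{3N^2}\int\chi^3+O(N^{-3}).$$
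This is negative for large $N$.

Choose $\epsilon_1$ so that $2\tau F(h)-h$ has the sign of $F''(0)$ for $0<|h|\le\epsilon_1$. Suppose, for a contradiction, that $\|h(t)\|_{\ell^2}\le\epsilon_1$ for all $t$. Then $\mathcal L$ is bounded, and (5) gives
$$\int_0^\infty\sum_n(h_{n+1}^+-h_n^-)^2dt<\infty. \tag{6}$$

We claim that $\|h(t)\|_{\ell^\infty}\to0$. If not, a sequence of translates of $h$, with time shifts tending to infinity, converges locally uniformly to a nonzero solution defined for all $t$. By (6), the limit has the form $Z(t-2n\tau)$, so it obeys Whitham's relation [3]. The function $Z$ is Lipschitz and square integrable, and hence vanishes at infinity. Integrating (1) gives $Z(s)=\int_{s-\tau}^{s+\tau}F(Z)$. It follows that $\int_{-S}^S(2\tau F(Z)-Z)\,ds\to0$ as $S\to\infty$. Since $|Z|\le\epsilon_1$, this forces $Z=0$, which proves the claim.

The cubic and higher terms of $\mathcal L$ therefore tend to zero. Collecting the quadratic terms, we get
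$$4\tau\mathcal L(t)=\int_{t-\tau}^t\|h(t)-h(r)\|_{\ell^2}^2dr+\int_t^{t+\tau}\big(\|h(t)\|_{\ell^2}^2-\|h(r)\|_{\ell^2}^2\big)dr+o(1).$$
The first integral is nonnegative, and the second has zero long-time average. This contradicts $\mathcal L(t)\le\mathcal L(0)<0$.

### 2.2 Instability of the shock

Let $h_*$ be an end state of a shock and satisfy (4). Take a solution $h_*+\tilde z_n(t)$ with arbitrarily small data and $\|\tilde z(t_1)\|_{\ell^2}\ge\epsilon_1$. Perturb the shock by the data $\tilde z_{n-m}$, and let $m$ tend to infinity on the side of $h_*$. The headway of each car at time $t_1$ depends continuously on the data of finitely many cars. Hence, for each fixed $n$,
$$h_n(t_1)\to H(t_1-nT),\qquad h_{n+m}(t_1)\to h_*+\tilde z_n(t_1).$$

Compare $h(t_1)$ with translates of the shock by phases $\theta(m)$. Along a subsequence with bounded phases, the second limit shows that the lower limit of the distance is at least $\epsilon_1$. Along a subsequence with $|\theta(m)|\to\infty$, apply the first limit to a car with $|t_1-nT|\le T$. The lower limit is then at least $d_0=\min_{|s|\le T,\,\pm}|H(s)-h_\pm|>0$. So $\liminf_m d_2(t_1)\ge\min(\epsilon_1,d_0)$, however small the data. Together with (3), this proves the following.

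**Theorem 1.** *A shock of (1) is unstable if one of its end states satisfies (4). In particular, the shock (2) of the Newell model is unstable for all $b>0$ and $\tau>0$.*

## 3 The tanh model

The second model of [6] has the OV function $\xi+\eta\tanh((\Delta x-\rho)/2A)$, with $\eta,A>0$. Put $h_n=(\Delta x_n-\rho)/2A$ and measure time, including $\tau$, in units of $2A/\eta$. Then (1) holds with $F=\tanh$. In terms of $\psi_n=\tanh h_n$ it reads
$$\psi_{n-1}=\mathcal P\psi_n,\qquad \mathcal P\psi:=\psi+\frac{\dot\psi^+}{1-(\psi^+)^2}. \tag{7}$$

The shocks of [6] can be written as
$$\Psi(s)=\tanh H(s)=1-\frac b2(\coth b\tau-\tanh bs),\qquad T=\tau+\sigma, \tag{8}$$
where $b,\sigma>0$ satisfy $b(\coth b\tau+\coth b\sigma)=4$. The parameter $a$ of [6] is $2bT$. Such a $\sigma$ exists exactly when $b/(1-e^{-2b\tau})<2$, which is also the condition for $H$ to be real and bounded. The front (8) is the head of a jam. Its mirror image $-\Psi$ is the tail of a jam and has the same stability, by the symmetry $h\to-h$.

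We shall use the factorizations
$$1-\Psi=\frac{b}{2\sinh b\tau}\frac{\cosh b(s-\tau)}{\cosh bs},\qquad 1+\Psi=\frac{b}{2\sinh b\sigma}\frac{\cosh b(s+\sigma)}{\cosh bs}. \tag{9}$$
For $\psi_\pm=\Psi(\pm\infty)$ they give
$$2\tau(1-\psi_+)<1<2\tau(1-\psi_-), \tag{10}$$
$$\alpha_\pm:=F'(h_\pm)=1-\psi_\pm^2=\frac{b\,e^{\pm b(T-2\tau)}}{\sinh bT}.$$

The stability criterion will be
$$2\tau\alpha_-<1,\qquad\text{that is,}\qquad e^{2bT}>1+4b\tau e^{2b\tau}. \tag{11}$$
If (11) fails, the shock is unstable by Theorem 1. Indeed, $F''(h_-)=0$ means $\psi_-=0$, and in that case (10) gives $2\tau\alpha_->1$.

If (11) holds, then $2\tau\alpha_+<1$ as well. For $T<2\tau$ this is because $\alpha_+<\alpha_-$. For $T\ge2\tau$ we always have
$$\alpha_-\le\alpha_+=\frac{2be^{-2b\tau}}{1-e^{-2bT}}\le\frac{b}{\sinh2b\tau}<\frac1{2\tau}. \tag{12}$$

### 3.1 A Miura transformation with delay

Define
$$Q\psi(t)=\log(1-\psi(t))+2\int_{t-\tau}^t\psi(r)\,dr. \tag{13}$$
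Let $\psi$ be of class $C^1$, with $|\psi|<1$ and $\underline\psi:=\mathcal P\psi<1$. Since $\underline\psi-\psi$ is the derivative of $\operatorname{artanh}\psi^+$, we have
$$e^{Q\underline\psi-Q\psi}=\frac{(1-\underline\psi)(1+\psi^+)}{(1-\psi^+)(1+\psi)}.$$
On the other hand,
$$\frac{d}{dt}(Q\psi)^+=2(\psi^+-\psi)-(1+\psi^+)(\underline\psi-\psi)=(1-\underline\psi)(1+\psi^+)-(1-\psi^+)(1+\psi).$$
Combining the two formulas, we obtain the identity
$$\frac{d}{dt}(Q\psi)^+=(1-\psi^+)(1+\psi)\big(e^{Q\underline\psi-Q\psi}-1\big). \tag{14}$$
Thus $Q$ takes a solution of the tanh model to a solution of an equation of Newell type with a variable sensitivity.

By (9), $Q\Psi$ is a constant, and the sensitivity along the shock is
$$\alpha(s):=(1-\Psi^+)(1+\Psi)=\frac{b}{\sinh bT}\,\frac{\cosh b(s+\sigma)}{\cosh b(s+\tau)}. \tag{15}$$
The original sensitivity $1-\Psi^2$ can exceed $1/(2\tau)$ by an arbitrarily large factor inside the shock. In contrast, $\alpha(s)$ runs *monotonically* from $\alpha_-$ to $\alpha_+$. So (11) implies $2\tau\sup\alpha<1$.

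The transformation also leads to exact solutions. Put $\Lambda=2e^{Q\Psi}$ and $\psi_n=\dot f_n^+/(2f_n^+)$. The condition $Q\psi_n=Q\Psi$ becomes the first of the two linear equations
$$2f_n-\dot f_n=\Lambda f_n^-,\qquad 2f_n+\dot f_n=\Lambda f_{n-1}^-.$$
A positive solution of this pair satisfies $\psi_n=(f_{n-1}-f_n)/(f_{n-1}+f_n)$, so $h_n=\frac12\log(f_{n-1}/f_n)$ solves (1). The pair is solved by every finite sum
$$f_n(t)=\operatorname{Re}\sum_jc_jk_j^ne^{\lambda_j(t-\tau)},\qquad k_j=\frac{2-\lambda_j}{2+\lambda_j},\qquad(2-\lambda_j)e^{\lambda_j\tau}=\Lambda. \tag{16}$$
The two real roots $\lambda_\pm=2\psi_\pm$, with unit coefficients, give the shock (8).

There are infinitely many complex roots, along which $\operatorname{Re}\lambda_j\to-\infty$ and $|k_j|\to1$. If $\psi_-<0<\psi_+$, all but finitely many of them satisfy $\operatorname{Re}\lambda_j<\lambda_-$ and $k_+<|k_j|<k_-$. Relative to the sum of the two real terms, each such term decays exponentially in $t$, uniformly in $n$. We may therefore add any number of them with small coefficients. This gives unsteady exact solutions that are regular for all $n$ and $t\ge-\tau$ and converge exponentially to the shock.

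### 3.2 Inverting the transformation near the shock

We now assume (11) and turn to general perturbations. The positive constants $C,c,\gamma,\delta$ depend only on $b$ and $\tau$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and put $[w]^2=\|\dot w\|^2+w(0)^2$. Then
$$|w(s)|\le(1+|s|)^{1/2}[w],\qquad\|w(\cdot+r)-w\|\le|r|\,[w]. \tag{17}$$
In particular, $\int e^{-\gamma|s|}w^2ds\le C[w]^2$.

Call $u\in C^1\cap H^1(\mathbb R)$ *admissible* if $u(0)=0$ and $\|u\|_\infty+\|\dot u\|_\infty\le\delta$, where $\delta\le T/2$ is sufficiently small. Then $\Psi+u$ takes the value $\Psi(0)$ only at $s=0$. For admissible $u$ let
$$q=Q(\Psi+u)-Q\Psi=\log\Big(1-\frac{u}{1-\Psi}\Big)+2\int_{s-\tau}^su.$$
Its linear part is $Nu=2\int_{s-\tau}^su-u/(1-\Psi)$. Our aim is to control $u$ by $q$.

*The kernel of $N$.* Suppose that $u$ is continuous, $|u(s)|\le|s|^{1/2}$ and $Nu=0$. Put $U=(1+e^{2bs})\int_0^su$ and $m=(1-e^{-2b\tau})/(2b)$. By (9),
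$$m\dot U-U+U^-=-\tfrac12\big(1+e^{2b(s-\tau)}\big)Nu=0.$$
The characteristic function of this equation is $D(p)=mp-1+e^{-p\tau}$. If $D(p)=0$ and $x=\operatorname{Re}p\in[0,2b]$, convexity gives $|1-mp|=e^{-x\tau}\le1-mx$. Hence $p=0$ or $p=2b$, and both zeros are simple. A vertical strip contains only finitely many zeros of $D$, so a slightly wider strip contains no others.

Split $U$ by a smooth cutoff into parts supported on right and left half-lines. Their Laplace transforms are $\Phi/D$ for $\operatorname{Re}p>2b$ and $-\Phi/D$ for $\operatorname{Re}p<0$, where $\Phi$ is the transform of a continuous function of compact support. Inversion along the two edges of the wider strip and the residue theorem give $U=c_1+c_2e^{2bs}$. So $u$ is a multiple of $\dot\Psi$. Since $u(0)=0$, we conclude that $u=0$.

*The limits of $N$.* As $s\to\pm\infty$, the coefficients of $N$ tend to those of the operators $N_\pm$ with Fourier symbols
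$$\frac{2(1-e^{-i\kappa\tau})}{i\kappa}-\frac1{1-\psi_\pm}.$$
At $\kappa=0$ the symbols are nonzero by (10). For $\kappa\ne0$ they are real only if $e^{-i\kappa\tau}=1$. They then equal $-1/(1-\psi_\pm)$, which is also their limit at infinity. Hence $N_\pm$ are invertible on $L^2$.

*The linear estimate.* We claim that $[u]\le C[Nu]$ for $u\in H^1$ with $u(0)=0$. Otherwise there are such $u_j$ with $[u_j]=1$ and $[Nu_j]\to0$. A subsequence converges locally uniformly, and the limit is zero by the kernel computation. By (17) and dominated convergence,
$$N\dot u_j=\frac d{ds}Nu_j+\frac{\dot\Psi}{(1-\Psi)^2}u_j\to0\quad\text{in }L^2.$$
Since $N\dot u_j=2(u_j-u_j^-)-\dot u_j/(1-\Psi)$, it follows that $\dot u_j\to0$ in $L^2_{\rm loc}$. Consequently $N_\pm(\dot u_j\mathbf 1_{\pm s>0})\to0$ in $L^2$. The invertibility of $N_\pm$ gives $\|\dot u_j\|\to0$, a contradiction.

*The nonlinear estimate.* With $v=u/(1-\Psi)$ we have $q-Nu=\log(1-v)+v$. So $[q-Nu]\le C\delta[u]$ for admissible $u$, and
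$$c[u]\le[q]\le C[u]. \tag{18}$$

Let $R$ stand for any function with $\|R\|+\|R\|_\infty\le C[u]$. Examples are $e^{-\gamma|s|}u$ and $u(\cdot+r)-u$ for $|r|\le\tau$. On the half-line $\pm s>0$ we then have
$$q=B_\pm(u)+R,\qquad B_\pm(u)=\log\Big(1-\frac u{1-\psi_\pm}\Big)+2\tau u.$$
By (10), $B_\pm$ is invertible near zero. We thus obtain
$$u=B_\pm^{-1}(q)+R,\qquad|u(s)|\le C(|q(s)|+[u]),\qquad\|u\|_{H^1}\le C(\|q\|+[u]). \tag{19}$$

### 3.3 An energy that decreases from car to car

Let $u$ be admissible and $\psi=\Psi+u$. We compare $q$ with the corresponding quantity for the car in front, $\underline q=Q\mathcal P\psi-Q\Psi$. Put $y=\dot q^+$ and $G=1/\alpha$. Both $q$ and $y$ are $O(\delta)$ uniformly. Identity (14) reads
$$\underline q-q=\log(1+\tilde Gy),\qquad\tilde G=\frac1{(1-\psi^+)(1+\psi)}.$$

By (19), we have $\tilde G=G+\Gamma_\pm(q)+R$ on $\pm s>0$, where
$$\Gamma_\pm(q)=\frac{1}{1-(\psi_\pm+B_\pm^{-1}(q))^2}-\frac1{1-\psi_\pm^2}=O(q).$$
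Therefore
$$\underline q^2-q^2=2Gqy+G^2y^2+2q\Gamma_\pm(q)y+2qRy+O(\delta y^2).$$
Replacing $q$ by $q^+$ in the third term produces an error $O(\delta|q^+-q||y|)$. Set $K_\pm(q)=\int_0^q2x\Gamma_\pm(x)\,dx=O(q^3)$. Using (17) and (18), we arrive at
$$\underline q^2-q^2=G\frac d{ds}(q^+)^2-2G(q^+-q)y+G^2y^2+\frac d{ds}K_\pm(q^+)+\mathcal E \tag{20}$$
on $\pm s>0$, where $\int|\mathcal E|\,ds\le C\delta[q]^2$.

*The weight.* We need a nonincreasing $C^1$ function $\mu$, with $1\le\mu\le C$ and $|\dot\mu|\le Ce^{-\gamma|s|}$, such that $\omega=\alpha\mu$ satisfies
$$\Pi(s):=\omega(s)-\omega(s-T)-\dot\mu(s-\tau)>0.$$
If $\sigma>\tau$, then $\alpha$ is strictly increasing by (15), and we take $\mu=1$.

If $\sigma\le\tau$, then $\alpha$ is nonincreasing and $T\sup\alpha\le2\tau\sup\alpha<1$. The operator $\mathcal Kw(s)=\int_{s-\sigma}^{s+\tau}\alpha w$ is then a contraction in the supremum norm, and it preserves positive nonincreasing functions. We take the bounded solution of
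$$\mu=2-\tanh s+\mathcal K\mu.$$
It is nonincreasing and at least $1$, and differentiation gives $\Pi=\operatorname{sech}^2(s-\tau)$. Its derivative is bounded and solves
$$\dot\mu=-\operatorname{sech}^2s+\int_{s-\sigma}^{s+\tau}\dot\alpha\mu+\mathcal K\dot\mu.$$
For small $\gamma$, the operator $\mathcal K$ is also a contraction in the norm $\sup e^{\gamma|s|}|w|$. So $\dot\mu$ decays as required.

*The energy inequality.* Multiply (20) by $\omega$ and integrate, noting that $\omega G=\mu$. The first term on the right gives $-\int\dot\mu(s-\tau)q^2$. For the second we use $q^+-q=\int_0^\tau y(s-r)\,dr$ and the monotonicity of $\mu$:
$$2\int\mu(q^+-q)y\,ds\le\int_0^\tau\!\!\int\big(\mu(s)+\mu(s+r)\big)y(s)^2\,ds\,dr\le2\tau\int\mu y^2ds.$$
Integration by parts on each half-line bounds the contribution of $K_\pm$ by
$$C|q(\tau)|^3+C\int|\dot\omega||q^+|^3\le C\delta[q]^2.$$
Altogether,
$$\int\omega\underline q^2-\int\omega(s-T)q^2\ge\int\Pi q^2+\int\mu(G-2\tau)y^2-C\delta[q]^2.$$

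Since $\inf G>2\tau$ and $\Pi$ is continuous and positive, the two integrals on the right dominate $[q]^2$. Replacing $\omega\underline q^2$ by $\omega(s+\theta)\underline q^2$, with $|\theta|\le\delta$, costs at most $C\delta\int e^{-\gamma|s|}\underline q^2\le C\delta[q]^2$. For small $\delta$, (18) now yields
$$\int\omega(s-T)q^2ds+c[u]^2\le\int\omega(s+\theta)\underline q^2ds\qquad(|\theta|\le\delta). \tag{21}$$

We also integrate (20), without a weight, over $(-\infty,s_0-\tau)$. The upper endpoint contributes $G(s_0-\tau)q(s_0)^2+O(|q(s_0)|^3)$, and all other terms are $O([u]^2)$. Hence, for every $s_0$,
$$c\,q(s_0)^2\le\int_{-\infty}^{s_0-\tau}(\underline q^2-q^2)\,ds+C[u]^2. \tag{22}$$

### 3.4 Stability of the shock

*A single follower.* To apply (21) repeatedly, we need a rough bound for one car in terms of the car in front. Let $\psi=\tanh(H+z)$ be of class $C^1$, with $z$ decaying exponentially at $-\infty$. Suppose that $\mathcal P\psi=\Psi(\cdot+T)+\phi$, where $\phi\in L^2$ and $\|\phi\|_\infty$ is small. Then
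$$\dot z^+=\phi-\beta z,\qquad\beta=\int_0^1\operatorname{sech}^2(H+xz)\,dx\in(0,1].$$

Since $0<\tau\alpha_\pm<1/2<\pi/2$, the fundamental solutions of $\dot z^+=-\alpha_\pm z$ decay exponentially [16]. Let $M_0$ bound their $L^1$ norms. Choose $S$ and $\nu$ so that $|\beta-\alpha_\pm|\le1/(2M_0)$ when $\pm s\ge S$ and $|z|\le\nu$.

Consider any half-line $(-\infty,s_1]$ on which $|z|\le\nu$. For $s\le-S$ and for $s\ge S+\tau$, use variation of constants and Young's inequality, absorbing the term $(\alpha_\pm-\beta)z$. In between, integrate in finitely many steps. This gives $\|z\|_{L^p(-\infty,s_1)}\le C\|\phi\|_{L^p}$ for $p=2,\infty$, with $C$ independent of $s_1$. If $C\|\phi\|_\infty<\nu$, then $|z|$ never reaches $\nu$. Hence
$$\psi-\Psi\in H^1,\qquad\|\psi-\Psi\|_\infty+\|\dot\psi-\dot\Psi\|_\infty\le C\|\phi\|_\infty. \tag{23}$$

*Extension to negative times.* Let $h_n=H(t-nT)+z_n$ be a solution with data of small norm $\epsilon$. On $[0,2\tau]$ we have $\|z\|_{\ell^2}+\|\dot z\|_{\ell^2}\le C\epsilon$. Fix a smooth $\zeta$ equal to $0$ for $t\le0$ and to $1$ for $t\ge\tau$. Define, for all real $t$,
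$$\psi_n(t)=\tanh\big(H(t-nT)+\zeta(t)z_n(t)\big).$$
Then $\mathcal P\psi_n=\psi_{n-1}+r_n$, where $r_n$ is supported in $[-\tau,\tau]$ and $\sup_t\|r(t)\|_{\ell^2}\le C\epsilon$.

Put $q_n=Q\psi_n-Q\Psi$ and $\underline q_n=Q\mathcal P\psi_n-Q\Psi$. We have $\underline q_n=q_{n-1}$ outside $[-\tau,2\tau]$. The numbers $e_n=\int_{-\tau}^{2\tau}\underline q_n^2dt$ satisfy $\sum e_n\le C\epsilon^2$.

*Induction along the line of cars.* Assume for the moment that $z_n=0$ for $n\le n_0$. We construct passage times $t_n$ such that
$$u_n(s)=\psi_n(t_n+s)-\Psi(s)$$
is admissible, $\theta_n=t_n-t_{n-1}-T$ satisfies $|\theta_n|\le\delta$, and
$$E_n+c[u_n]^2\le E_{n-1}+Ce_n,\qquad E_n:=\int\omega(t-t_n-T)q_n(t)^2dt. \tag{24}$$
For $n\le n_0$ we take $t_n=nT$, so that $u_n=0$ and $E_n=0$.

Suppose that the construction has reached car $n-1$. Summing (24) and using (19) gives $\|u_{n-1}\|_{H^1}\le C\epsilon$, with $C$ independent of $n$. Apply (23) to $\psi_n$ in the variable $s=t-t_{n-1}-T$. Here $\phi$ is the sum of translates of $u_{n-1}$ and $r_n$, and the decay at $-\infty$ holds because $\psi_n$ is a translate of $\Psi$ for $t\le0$. So $\psi_n(t_{n-1}+T+\cdot)$ is within $C\epsilon$ of $\Psi$ in $C^1$.

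Since $\dot\Psi(0)>0$, this function takes the value $\Psi(0)$ at some $\theta_n=O(\epsilon)$, which defines $t_n$. For $\epsilon$ below a bound independent of $n$, the function $u_n$ is admissible and $|\theta_n|\le\delta$. Inequality (21) with $\theta=\theta_n$ then gives (24). This completes the induction.

*Consequences.* The relation $\mathcal P\psi_n=\psi_{n-1}+r_n$ can be written as
$$\Psi(s+T+\theta_n)-\Psi(s+T)=\mathcal P(\Psi+u_n)-\mathcal P\Psi-u_{n-1}(s+T+\theta_n)-r_n(t_n+s).$$
Taking norms in $L^2(0,1)$ gives $|\theta_n|\le C([u_n]+[u_{n-1}]+\|r_n\|)$.

Next, apply (22) to each car with $s_0=t-t_n$ and sum over $n\le n_1$. Up to an error at most $\sum e_n$, the integrals telescope to $-\int_{-\infty}^{t-\tau}q_{n_1}^2\le0$. Thus $\sum_nq_n(t)^2\le C\epsilon^2$. Together with (19) and (24), these estimates give
$$\sup_n\|u_n\|_{H^1}^2+\sum_n\big(\|\dot u_n\|^2+\theta_n^2\big)+\sup_t\sum_nu_n(t-t_n)^2\le C\epsilon^2. \tag{25}$$

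For general data, set the data to zero for $n\le n_0$ and let $n_0\to-\infty$. On any bounded set of $(n,t)$, the truncated solution eventually coincides with the true one. The passage times are unique, so $t_0=0$ and $|t_n-nT|\le\delta|n|$. Each $t_n$ is therefore eventually independent of $n_0$, and Fatou's lemma carries (25) over to the true solution.

By (25), $\|u_n\|_\infty^2\le2\|u_n\|\|\dot u_n\|\to0$ as $|n|\to\infty$. Each $u_n$ also vanishes at infinity. Hence
$$\sup_n|u_n(t-t_n)|\to0\qquad(t\to\infty). \tag{26}$$

It remains to replace the times $t_n$ by a single phase. Given $t$, choose $l$ with $|t-t_l|\le T$ and set $\theta=t_l-lT$. Every point between $t-t_n$ and $t-nT-\theta$ has modulus at least $|n-l|T/2-T$. Therefore
$$|\Psi(t-t_n)-\Psi(t-nT-\theta)|\le C|n-l|e^{-bT|n-l|}\max_{|j-l|\le|n-l|}|\theta_j|.$$
The $\ell^2$ norm of the right side is at most $C\epsilon$. It tends to zero as $t\to\infty$, because $l\to\infty$ and $\theta_j\to0$.

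Finally, $\psi_n=\tanh h_n$ for $t\ge\tau$, and these values stay in a compact subset of $(-1,1)$. So (25), (26) and the last estimate pass to the headways. Together with the instability noted after (11), this proves our main result.

**Theorem 2.** *The shock (8) of the tanh model, or its mirror image, is stable if and only if*
$$2\tau F'(h_-)<1,\qquad\text{that is,}\qquad e^{2bT}>1+4b\tau e^{2b\tau}.$$
*In that case there are $\epsilon_0,C>0$ such that every perturbation of size $\epsilon\le\epsilon_0$ satisfies*
$$\sup_{t\ge0}d_2(t)\le C\epsilon,\qquad\lim_{t\to\infty}d_\infty(t)=0.$$
*The passage times obey $\sum_n(t_n-t_{n-1}-T)^2\le C\epsilon^2$, so the perturbed front has asymptotic velocity exactly $1/T$.*

The criterion is easy to read off from the parameters. Shocks of the form (8) exist only for $\tau>1/4$. If $\tau\le1/2$, all of them are stable, by (10). If $\tau>1/2$, the uniform flows with $|\psi|<\psi_c=\sqrt{1-1/(2\tau)}$ are linearly unstable. By (10), $\psi_-<\psi_c^2<\psi_+$, so stability means $\psi_-<-\psi_c$. The stable range is therefore
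$$1+\sqrt{1-\frac1{2\tau}}<\frac{b}{1-e^{-2b\tau}}<2.$$
Every shock in this range crosses the entire unstable band. By (12), the range contains all the shocks (8) of velocity at most $1/(2\tau)$.

Long waves on the end states travel at the velocities $\alpha_\pm$. Stable shocks with $T\le2\tau$ have $\alpha_\pm<1/T$, so they are undercompressive. As $b$ approaches its upper limit, $T\alpha_+\to\infty$ while $T\alpha_-<1$, and the shock becomes a Lax shock. Theorem 2 covers both types, as well as the sonic case $T\alpha_+=1$ between them.

## 4 Summary and conclusion

We have determined the nonlinear stability of every exact shock found by Tutiya and Kanai. In the tanh model it is decided by the upstream state alone, whatever the amplitude and however unstable the headways inside the front. The exact shocks of the Newell model are never stable.

The stability proof rests on the transformation (13), which maps the shock to a constant and replaces the sensitivity by a monotone function. The same transformation embeds the shock in the family (16) of exact solutions.

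Our perturbations need only be square summable, and we do not assert that the phase $t_n-nT$ converges. We also leave open whether some of the unstable shocks are stable in weighted norms.
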